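\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\w}{\omega}
\newcommand{\U}{\mathcal U}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathcal Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\roth}{[\omega]^{\aleph_0}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\utas}{\bigcup_{\mathrm{fin}}(\mathcal O,\mathrm T^\ast)}
\newcommand{\utass}{\bigcup_{\mathrm{fin}}(\mathcal O,\mathrm T^\star)}
\newcommand{\uop}{\bigcup_{\mathrm{fin}}(\mathcal O,\mathcal O)}
\newcommand{\uom}{\bigcup_{\mathrm{fin}}(\mathcal O,\Omega)}
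\newcommand{\addm}{\mathrm{add}(\mathrm{Men})}
\newcommand{\muu}{\mathfrak u}
\newcommand{\mb}{\mathfrak b}
\newcommand{\md}{\mathfrak d}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mr}{\mathfrak r}
\newcommand{\mt}{\mathfrak t}

\title{Menger spaces, nonmeager ideals, and $\tau^\ast$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zdomskyy proved that under $(\muu<\mg)$ all Menger spaces satisfy $\utas$, and hence are Scheepers. We obtain this conclusion from the Filter Dichotomy, and also in all the usual countable support models of $(\muu<\md)$. It follows that the conclusion is strictly weaker than the Filter Dichotomy. In ZFC it is equivalent to $\mb=\muu<\addm$, where $\addm$ is the additivity of the Menger property. We also prove that $\mg_f\leq\addm$ and, answering a question of Tsaban, that $\max\{\mb,\mg\}<\addm$ is consistent.
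\end{abstract}

\centerline{\large\textbf{Introduction}}
\medskip

Let $\B$ be a class of indexed open covers. In the notation of Scheepers \cite{Sc}, a space $X$ satisfies $\bigcup_{\mathrm{fin}}(\mathcal O,\B)$ if from any open covers $u_n$, $n\in\w$, of $X$ one can select finite sets $v_n\subset u_n$ so that $(\cup v_n)_{n\in\w}$ belongs to $\B$. Here $\mathcal O$ is the class of all open covers.
\footnotetext{\emph{Keywords and phrases.} Menger property, Scheepers property, $\tau^\ast$-cover, Filter Dichotomy, groupwise density. \emph{2020 MSC.} 03E17, 03E35, 54D20.}
For a sequence $w=(W_n)_{n\in\w}$ of open subsets of $X$ put $\mu_w(x)=\{n:x\in W_n\}$, and write $A\subset^\ast B$ if $A\setminus B$ is finite. The sequence $w$ is
\begin{itemize}
\item an \emph{$\w$-cover}, if $\mu_w(X)$ is centered, that is, all its finite subfamilies have infinite intersection;
\item a \emph{$\tau^\ast$-cover} \cite{Ts-tow}, if there is a $\subset^\ast$-chain $\C$ of infinite sets such that each $\mu_w(x)$ includes a member of $\C$;
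\item a \emph{$\tau^\star$-cover} \cite{Zd2}, if such a chain can be found inside $\mu_w(X)$.
\end{itemize}
These classes are denoted by $\Omega$, $\mathrm T^\ast$, and $\mathrm T^\star$. Thus
\begin{center}
$\utass\ \Rightarrow\ \utas\ \Rightarrow\ \uom\ \Rightarrow\ \uop$.
\end{center}
The last two are the \emph{Scheepers} and \emph{Menger} properties. We write $\addm$ for the least number of Menger subspaces of the Baire space $\w^\w$ whose union is not Menger.

The \emph{Filter Dichotomy} says that any two nonmeager filters on $\w$ have the same image under some finite-to-one map. Its restriction to ultrafilters is the principle NCF. It is known that
$$(\muu<\mg)\ \Rightarrow\ \mbox{Filter Dichotomy}\ \Rightarrow\ \mathrm{NCF}\ \Rightarrow\ (\muu<\md),$$
see \cite{Bl86} and \cite{BlH}; the latter also defines the small cardinals used below. The main theorem of Zdomskyy's paper \cite{Zd2} yields $\utas=\uop$ under $(\muu<\mg)$, and $\utas=\uom$ under the Filter Dichotomy. Our main result weakens both hypotheses and determines exactly when the first equality holds.

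By a \emph{countable support model} we mean an extension of a model of CH by a countable support iteration of length $\w_2$ of proper posets of size at most $\aleph_1$.

\begin{theorem}\label{main}
\begin{itemize}
\item[$(1)$] The Filter Dichotomy implies that $\utas$, $\uom$, and $\uop$ coincide.
\item[$(2)$] In a countable support model these three properties coincide iff $\muu<\md$.
\item[$(3)$] $\uom=\uop$ iff $\muu<\addm$, and\\ $\utas=\uop$ iff $\mb=\muu<\addm$.
\item[$(4)$] Under NCF, $\utas=\uom$ iff $\mb=\muu$.
\end{itemize}
\end{theorem}

The first two items rest on a construction of nonmeager ideals, which also gives new information on $\addm$. Let $\mg_f$ be the groupwise density number for ideals \cite{Mi}, that is, the least number of nonmeager ideals on $\w$ with no infinite set in common. We have $\mg\leq\mg_f$, and the inequality can be strict \cite{Br}.

\begin{theorem}\label{add}
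\begin{itemize}
\item[$(1)$] $\mg_f\leq\addm$.
\item[$(2)$] $\addm=\md$ in every countable support model.
\end{itemize}
\end{theorem}

Applying these theorems in a model of Mildenberger and Shelah \cite{MS}, we see that neither hypothesis of \cite{Zd2} is necessary.

\begin{corollary}\label{strict}
It is consistent that $\utas=\uop$, the Filter Dichotomy fails, and $\max\{\mb,\mg\}<\addm$.
\end{corollary}

The equivalence of the Menger and Scheepers properties under $(\muu<\mg)$ goes back to \cite{Zd1}, and this is still the hypothesis quoted in the recent papers \cite{AMZ,KSZ}. In the other direction, Szewczak, Tsaban, and Zdomskyy \cite{STZ} separate the two properties under $(\md\leq\mr)$. Aurichi, Maesano, and Zdomskyy ask whether NCF suffices for the equivalence \cite[Question~1.2]{AMZ}. By Theorem~\ref{main}(2) it does in countable support models. We do not settle their question in general; Theorem~\ref{main}(3) reduces it to whether NCF implies $\muu<\addm$.

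The previous lower bound for $\addm$ was $\max\{\mb,\mg\}$, see \cite{Zd1,TZ}. Tsaban asked whether it can be strict \cite[Problem~2.10]{Ts-add}, and Corollary~\ref{strict} shows that it can.

Theorem~\ref{main}(2) has a consequence for simple $P$-points which appears to conflict with the construction in \cite{BM}. This is explained in the remark at the end of the paper.

Finally, items (1) and (2) of \cite[Theorem~1]{Zd2} are stated for $\mathrm T^\star$, while the abstract of that paper speaks of $\mathrm T^\ast$. The difference matters.

\begin{proposition}\label{star}
If $\mt=\mb<\md$, then some subspace of $\w^\w$ satisfies $\utas$ but not $\utass$.
\end{proposition}

This fills the entry left open in \cite[Table~1]{Zd2}. Since Miller's model satisfies both $\mt=\mb<\md$ and $\muu<\mg$, it also shows that the two items must be read with $\mathrm T^\ast$, as we did above. The proofs in \cite{Zd2} produce covers by \emph{subsets} of the sets $\cup v_n$. Enlarging the members of a cover preserves $\tau^\ast$-covers, but need not preserve $\tau^\star$-covers.

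\bigskip
\centerline{\large\textbf{Filters and ideals}}
\medskip

Filters and ideals on $\w$ are proper, and contain all cofinite and all finite sets, respectively. A filter generated by a $\subset^\ast$-chain is a \emph{simple $P$-filter}. The image of a filter $\F$ under a finite-to-one map $\phi$ is $\phi(\F)=\{A:\phi^{-1}(A)\in\F\}$. We give $\mathcal P(\w)$ the Cantor topology, and use Talagrand's theorem in the following form.

\begin{theorem}[\cite{Ta}]\label{Tal}
An ideal $\I$ is nonmeager iff for every strictly increasing sequence $(k_n)_{n\in\w}$ some member of $\I$ includes infinitely many intervals $[k_n,k_{n+1})$.
\end{theorem}

We need two more published results.

\begin{theorem}\label{known}
\begin{itemize}
\item[$(1)$] {\rm(\cite[Theorem~2.1]{STZ})} If $\md\leq\mr$, then some Menger set of reals is not Scheepers.
\item[$(2)$] {\rm(\cite{Au})} If $\mr<\md$, then $\mr=\muu$.
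\end{itemize}
\end{theorem}

The following standard facts will be used freely, see \cite{JMSS,Ts-add,Zd1}. The Menger property is preserved by closed subspaces, countable unions, products with compact spaces, and images under continuous or compact-valued upper semicontinuous maps. A subspace of $\w^\w$ is Menger iff none of its continuous images in $\w^\w$ is dominating. Subspaces of $\w^\w$ of size less than $\md$ are Scheepers. Also, $\mb\leq\addm\leq\md$ and $\mb\leq\mr\leq\muu$.

For an infinite $A\subset\w$ let $e_A$ be its increasing enumeration, and let $\nu_A(n)=\min(A\setminus n)$. The map $A\mapsto e_A$ identifies $\roth$ with a closed subspace of $\w^\w$. For $y,h\in\w^\w$ put $[y\leq h]=\{n:y(n)\leq h(n)\}$. We write $y\leq^\ast h$ if this set is cofinite, and $y\leq h$ if it equals $\w$. A set $Y\subset\w^\w$ is \emph{$\kappa$-bounded} if it is a union of at most $\kappa$ many $\leq^\ast$-bounded sets.

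For the rest of the paper we fix
\begin{itemize}
\item an ultrafilter $\U$ and a family $\B\subset\U$ of size $\muu$ such that each member of $\U$ includes a member of $\B$;
\item a \emph{$\mb$-scale} $(f_\xi)_{\xi<\mb}$, by which we mean an unbounded $\leq^\ast$-increasing sequence of strictly increasing functions.
\end{itemize}
Since the $f_\xi$ are increasing, their restrictions to any infinite set are unbounded.

We first translate the covering properties into combinatorics. Let $\{U^n_k:k\in\w\}$, $n\in\w$, be open covers of $X$. For $x\in X$ let $y_x(n)$ be the least $k$ such that $x\in U^i_0\cup\dots\cup U^i_k$ for all $i\leq n$. We call
$$Y=\{y\in\w^\w: y\mbox{ is nondecreasing and }y\leq y_x\mbox{ for some }x\in X\}$$
a \emph{trace} of $X$. A space consisting of nondecreasing functions is contained in one of its traces, namely the one given by $U^n_k=\{x:x(n)\leq k\}$. The next two observations are variants of well-known facts.

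\begin{observation}\label{trace}
Traces of Menger spaces are Menger. A Lindel\"of space satisfies $\uom$ (resp.\ $\utas$) iff for each of its traces $Y$ there is a strictly increasing $h$ such that $\{[y\leq h]:y\in Y\}$ is centered (resp.\ is contained in a simple $P$-filter).
\end{observation}
\begin{proof}
The sets $O^n_k=\{x:y_x(n)\leq k\}$, $k\in\w$, form an increasing open cover for each $n$. Hence the compact-valued map $x\mapsto\{y:y\leq y_x\}$ is upper semicontinuous, and $Y$ is closed in its image. Applying the selection principle to these covers gives $h$. Conversely, given $h$, the sets $W_n=\bigcup_{k\leq h(n)}U^n_k$ satisfy $\mu_w(x)\supset[y_x\leq h]$.
\end{proof}

\begin{observation}\label{cov}
$\addm$ is the least number of Menger subspaces needed to cover $\roth$.
\end{observation}
\begin{proof}
One inequality holds because $\roth$ is not Menger. For the other, let $X_i\subset\w^\w$, $i<\kappa$, be Menger, and let $g$ be a continuous map of their union onto a dominating set. The sets
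$$\{A\in\roth:e_A\leq g(x)+m\mbox{ for some }x\in X_i,\ m\in\w\},\quad i<\kappa,$$
cover $\roth$. They are Menger by the preservation properties listed above.
\end{proof}

We now introduce the main tool. For a strictly increasing $f\in\w^\w$ and a finite $s\subset\w$, let $\|s\|_f$ be the least number of intervals of the form $[m,f(m)]$ needed to cover $s$. This quantity is monotone and subadditive in $s$, and is at most $|s|$. No such interval contains two points $a,a'$ with $f(a)<a'$. Therefore $\lim_m\|A\cap m\|_f=\infty$ for every infinite $A$.

\begin{definition}
For a strictly increasing $f\in\w^\w$ and any $h\in\w^\w$ let
$$\J(f,h)=\Big\{A\subset\w:\ \sup_{n}\frac{\|A\cap h(n)\|_f}{n+1}<\infty\Big\}.$$
\end{definition}

The family $\J(f,h)$ is $\sigma$-compact, contains the finite sets, and is closed under subsets and finite unions.

\begin{proposition}\label{one}
If $\Z\subset\roth$ is Menger and $f$ is strictly increasing, then $\Z\cap\J(f,h)=\emptyset$ for some $h$.
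\end{proposition}
\begin{proof}
For $A\in\roth$ let $t_A(n)$ be the least $m$ with $\|A\cap m\|_f>n(n+1)$. The map $A\mapsto t_A$ is continuous. So there is $h$ such that $[t_A\leq h]$ is infinite for all $A\in\Z$. For $n\in[t_A\leq h]$ we have $\|A\cap h(n)\|_f/(n+1)>n$.
\end{proof}

The bound $\mg\leq\addm$ was obtained in \cite{Zd1,TZ} by attaching a groupwise dense family to each Menger space. The new point in the next proposition is that the family can be made closed under finite unions.

\begin{proposition}\label{ideal}
Every Menger subspace $\Z$ of $\roth$ is disjoint from a nonmeager ideal.
\end{proposition}
\begin{proof}
We may assume that $\w\in\Z$. We choose functions $h_\xi$, $\xi<\mb$, by recursion. Let $\I_\xi$ consist of all finite unions of finite sets and members of $\bigcup_{\eta<\xi}\J(f_\eta,h_\eta)$. The inductive hypothesis is that $\Z\cap\I_\xi=\emptyset$. It holds for $\xi=0$ and is preserved at limits.

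Suppose that it holds for some $\xi<\mb$. Then
$$\Z_\xi=\{A\setminus I:A\in\Z,\ I\in\I_\xi\}$$
consists of infinite sets. The ideal $\I_\xi$ is a union of at most $|\xi|+\aleph_0<\mb$ compact sets $K$, and $\Z_\xi$ is the union of continuous images of the corresponding products $\Z\times K$. Since $\mb\leq\addm$, the space $\Z_\xi$ is Menger. By Proposition~\ref{one} there is $h_\xi$ with $\Z_\xi\cap\J(f_\xi,h_\xi)=\emptyset$. If some $A\in\Z$ were of the form $I\cup J$ with $I\in\I_\xi$ and $J\in\J(f_\xi,h_\xi)$, then $A\setminus I$ would lie in this intersection. Thus $\Z\cap\I_{\xi+1}=\emptyset$.

It remains to show that $\I_\mb$ is nonmeager. Given a strictly increasing sequence $(k_n)$, choose $g$ so that each $[m,g(m)]$ includes one of the intervals $[k_n,k_{n+1})$. Pick $\xi$ such that $[g\leq f_\xi]$ is infinite, and then pick $m_0<m_1<\cdots$ in this set with $m_j\geq h_\xi(j)$. The set $A=\bigcup_j[m_j,f_\xi(m_j)]$ satisfies $\|A\cap h_\xi(n)\|_{f_\xi}\leq n$ for all $n$, so $A\in\I_\mb$. It includes infinitely many intervals $[k_n,k_{n+1})$, and Theorem~\ref{Tal} applies.
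\end{proof}

Next we consider a countable support model $V[G]$, given by an iteration $(\IP_\alpha)_{\alpha\leq\w_2}$. We may take the iterands, and hence all $\IP_\alpha$, to be separative. Put $G_\alpha=G\cap\IP_\alpha$. We use the following facts from \cite{Ab}. Each $\IP_\alpha$ is proper and $\aleph_2$-c.c. For $\alpha<\w_2$ the model $V[G_\alpha]$ satisfies CH, and each $\w_1$-sequence of reals of $V[G]$ lies in one of these models. In particular, $2^{\aleph_0}\leq\aleph_2$ in $V[G]$. We also use the Properness Extension Lemma:
\begin{itemize}
\item[(E)] Let $\theta$ be large, and let $N\prec H(\theta)$ be countable and contain the iteration and ordinals $\alpha<\beta\leq\w_2$. Suppose that $q$ is $(N,\IP_\alpha)$-generic, $\dot r$ is a $\IP_\alpha$-name, and $q$ forces that $\dot r\in\IP_\beta\cap N$ and $\dot r\res\alpha\in G_\alpha$. Then some $(N,\IP_\beta)$-generic $q'$ with $q'\res\alpha=q$ forces $\dot r\in G_\beta$.
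\end{itemize}

As in Blass's computations of $\mg$ in iterated models \cite{Bl89}, we capture $\aleph_1$ requirements in an intermediate model and meet them all with one later real. Here that real appears at a limit stage of countable cofinality, whatever the iterands are.

\begin{proposition}\label{forcing}
The following holds in every countable support model of $\mb=\aleph_1<\md$. For any functions $h_{i,\xi}\in\w^\w$, $i,\xi<\w_1$, there is an infinite set
$$C\in\bigcap_{i<\w_1}\ \bigcup_{\xi<\w_1}\J(f_\xi,h_{i,\xi}).$$
\end{proposition}
\begin{proof}
Choose $\alpha_0<\w_2$, $\IP_{\alpha_0}$-names for the sequences $(f_\xi)$ and $(h_{i,\xi})$, and $p_\ast\in G_{\alpha_0}$ which forces in $\IP_{\w_2}$ that $(\dot f_\xi)_{\xi<\w_1}$ is a $\mb$-scale and that $\md=\aleph_2$. Using CH in the intermediate models and the $\aleph_2$-c.c., find in $V$ ordinals $\alpha_0<\alpha_1<\cdots<\w_2$ and $\IP_{\alpha_{j+1}}$-names $\dot c_j$ such that $p_\ast$ forces
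$$\dot c_j\mbox{ is strictly increasing, and }\dot c_j\not\leq^\ast g\mbox{ for all }g\in\w^\w\cap V[G_{\alpha_j}].$$
Let $\gamma=\sup_j\alpha_j$. Let $\dot C$ be a $\IP_\gamma$-name for the infinite set $\{k_n:n\in\w\}$, where
$$k_0=0,\qquad k_{n+1}=1+\max\{c_j(k_n):j\leq k_n\}.$$
Fix $i<\w_1$ and $p\leq p_\ast$ in $\IP_\gamma$. By density, it suffices to find $q\leq p$ and $\delta<\w_1$ such that $q$ forces $\dot C\in\J(\dot f_\delta,\dot h_{i,\delta})$.
\smallskip

a) \emph{The numbers $\ell_j$.} Work in any $\IP_{\alpha_j}$-extension $V[G_{\alpha_j}]$ with $p\res\alpha_j\in G_{\alpha_j}$, and put
$$R_j=\{r\in\IP_{\alpha_{j+1}}:r\leq p\res\alpha_{j+1},\ r\res\alpha_j\in G_{\alpha_j}\}.$$
This is the quotient forcing below $p\res\alpha_{j+1}$. There is $\ell\geq j$ such that for every $m$ some $r\in R_j$ forces $\dot c_j(\ell)>m$. Indeed, otherwise the possible values of $\dot c_j(\ell)$ would be bounded for each $\ell\geq j$, and $R_j$ would force that $\dot c_j$ is dominated by a function from $V[G_{\alpha_j}]$. Let $\ell_j$ be the least such $\ell$.

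Back in $V$, fix $\IP_{\alpha_j}$-names $\dot\ell_j$ for these numbers. All of them are defined from the same condition $p$.
\smallskip

b) \emph{The condition $q$.} Take a countable $N\prec H(\theta)$ containing the iteration, $p$, and the sequences $(\alpha_j)$, $(\dot c_j)$, $(\dot\ell_j)$, $(\dot f_\xi)$. Put $\delta=N\cap\w_1$. We construct $(N,\IP_{\alpha_j})$-generic conditions $q_j\leq p\res\alpha_j$ and $\IP_{\alpha_j}$-names $\dot m_j$ such that $q_{j+1}\res\alpha_j=q_j$ and $q_{j+1}$ forces
\begin{equation}\label{three}
\dot m_j\geq\dot h_{i,\delta}(j),\qquad \dot c_j(\dot\ell_j)>\dot m_j,\qquad \dot\ell_{j+1}\leq\dot f_\delta(\dot m_j).
\end{equation}
Properness gives $q_0$. Given $q_j$, work in $V[G_{\alpha_j}]$ with $q_j\in G_{\alpha_j}$. For each $m$ choose $r_m\in R_j$ which forces $\dot c_j(\ell_j)>m$ and also decides the $\IP_{\alpha_{j+1}}$-name $\dot\ell_{j+1}$, say as $g(m)$. By elementarity we can choose the sequence $(r_m,g(m))_{m\in\w}$ in $N[G_{\alpha_j}]$. Since $q_j$ is generic, each $r_m$ belongs to $N$, and $N[G_{\alpha_j}]\cap\w_1=\delta$.

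The sequence $(f_\xi)$ is unbounded in $V[G_{\alpha_j}]$, because $p_\ast$ forces it to be unbounded in the final model. By elementarity $f_\xi\not\leq^\ast g$ for some $\xi<\delta$, and hence $f_\delta\not\leq^\ast g$. Choose $m_j\geq h_{i,\delta}(j)$ with $g(m_j)\leq f_\delta(m_j)$. Applying (E) to $q_j$ and a name for $r_{m_j}$, we get $q_{j+1}$ forcing (\ref{three}). It also forces $p\res\alpha_{j+1}\in G_{\alpha_{j+1}}$, so $q_{j+1}\leq p\res\alpha_{j+1}$.

The union $q=\bigcup_jq_j$ has countable support. Thus $q\in\IP_\gamma$, $q\leq p$, and $q$ forces (\ref{three}) for all $j$.
\smallskip

c) \emph{The estimate.} Work in an extension by a generic filter containing $q$. If $k_n\in[\ell_j,m_j]$, then $j\leq\ell_j\leq k_n$, and so
$$k_{n+1}>c_j(k_n)\geq c_j(\ell_j)>m_j.$$
Thus $C$ has at most one point in each $[\ell_j,m_j]$.

Now let $k\in[\ell_0,m_n]$, and let $j\leq n$ be the largest index with $\ell_j\leq k$. Either $k\in[\ell_j,m_j]$, or $j<n$ and $m_j<k<\ell_{j+1}\leq f_\delta(m_j)$. Hence $C\cap[0,m_n]$ is covered by $\ell_0+n+1$ points together with the $n$ intervals $[m_j,f_\delta(m_j)]$, $j<n$. Since $h_{i,\delta}(n)\leq m_n$, we obtain
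$$\|C\cap h_{i,\delta}(n)\|_{f_\delta}\leq\ell_0+2n+1$$
for all $n$. Therefore $C\in\J(f_\delta,h_{i,\delta})$.
\end{proof}

The last auxiliary statement collects three known arguments. The first is taken from the proof of \cite[Theorem~1(3)]{Zd2} and the second from that of \cite[Proposition~5.1]{KSZ}. The third is a standard device in the theory of near coherence \cite{Bl86}.

\begin{proposition}\label{aux}
\begin{itemize}
\item[$(1)$] If $\mb<\md$, then a Lindel\"of space all of whose traces are $\mb$-bounded satisfies $\utas$.
\item[$(2)$] If $h\in\w^\w$ and $\psi$ is finite-to-one, then the set of all nondecreasing $y$ with $\psi([y\leq h])\in\psi(\U)$ is $\muu$-bounded.
\item[$(3)$] For every $h\in\w^\w$ there are a finite-to-one $\psi$ and $B_0\in\U$ such that $\psi([\nu_B\leq h])\subset\psi(B)$ for all infinite $B\subset B_0$.
\end{itemize}
\end{proposition}
\begin{proof}
1. Given a $\mb$-bounded $Y$, construct recursively a $\leq^\ast$-increasing sequence $(g_\alpha)_{\alpha<\mb}$ such that each $y\in Y$ is dominated by some $g_\alpha$. Since $\mb<\md$, there is a strictly increasing $h$ for which all the sets $[g_\alpha\leq h]$ are infinite. They generate a simple $P$-filter containing $[y\leq h]$ for every $y\in Y$. Now use Observation~\ref{trace}.

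2. For each such $y$ there is $B\in\B$ with $\psi(B)\subset\psi([y\leq h])$. Given $n$, let $j$ be the least element of $\psi(B)$ with $\min\psi^{-1}(j)\geq n$. Then $y(n)\leq\max\{h(m):\psi(m)=j\}$. This bound depends only on $B$ and $n$.

3. Choose $0=k_0<k_1<\cdots$ so that $h(n)<k_{j+2}$ whenever $n<k_{j+1}$, and put $I_j=[k_j,k_{j+1})$. Let $P$ be the set of even numbers or the set of odd numbers, chosen so that $B_0=\bigcup_{j\in P}I_j\in\U$. For $n\in I_j$ let $\psi(n)$ be the unique element of $P\cap\{j,j+1\}$. If $B\subset B_0$, $n\in I_j$, and $m=\nu_B(n)\leq h(n)$, then $m\in B_0\cap(I_j\cup I_{j+1})=I_{\psi(n)}$. Hence $\psi(n)=\psi(m)\in\psi(B)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{add}.}
By Observation~\ref{cov}, to prove $\kappa<\addm$ we must find an infinite set outside any given Menger subspaces $\Z_i\subset\roth$, $i<\kappa$.
\smallskip

1. Let $\kappa<\mg_f$. By Proposition~\ref{ideal} each $\Z_i$ is disjoint from a nonmeager ideal. An infinite set common to these ideals is as required.
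\smallskip

2. Since $\mb\leq\addm\leq\md\leq\aleph_2$, we only need to consider the case $\kappa=\mb=\aleph_1<\md$. By Proposition~\ref{one} there are functions $h_{i,\xi}$ with $\Z_i\cap\J(f_\xi,h_{i,\xi})=\emptyset$ for all $i,\xi<\w_1$. The set $C$ given by Proposition~\ref{forcing} lies in no $\Z_i$.
\hfill$\Box$
\medskip

\noindent\textbf{Proof of Theorem~\ref{main}.}
We begin with the third item, on which the others depend.
\smallskip

3. a) Assume $\muu<\addm$. Here we use additivity in the manner of \cite{Zd1}. Let $Y$ be a Menger set of nondecreasing functions. The set $\{y\circ e_B:y\in Y,\ B\in\B\}$ is a union of $\muu$ Menger spaces, so it is not dominating. Hence there is a strictly increasing $h$ such that for all $y\in Y$ and $B\in\B$ we have
$$y(e_B(n))\leq h(n)\leq h(e_B(n))$$
for infinitely many $n$. Thus each $[y\leq h]$ meets all members of $\B$, and so belongs to $\U$. By Observation~\ref{trace}, every Menger space is Scheepers.

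Moreover, $Y$ is $\muu$-bounded by Proposition~\ref{aux}(2), applied to the identity map. If in addition $\mb=\muu$, then $\mb<\md$, and every Menger space satisfies $\utas$ by Proposition~\ref{aux}(1).
\smallskip

b) Assume that all Menger spaces are Scheepers. Then $\muu<\md$ by Theorem~\ref{known}. Let $\Z\subset\roth$ be Menger. The space
$$Y=\{e_A:A\in\Z\}\cup\{\nu_B:B\in\B\}$$
is a union of two Menger spaces, and hence is Scheepers. Take $h$ such that $\{[y\leq h]:y\in Y\}$ is centered, and let $\psi$ and $B_0$ be given by Proposition~\ref{aux}(3).

Let $A\in\Z$. For every $B\in\B$ with $B\subset B_0$, the set $[e_A\leq h]$ meets $[\nu_B\leq h]$, so $\psi([e_A\leq h])$ meets $\psi(B)$. These sets $\psi(B)$ generate the ultrafilter $\psi(\U)$. Therefore $\psi([e_A\leq h])\in\psi(\U)$.

By Proposition~\ref{aux}(2), the set $\{e_A:A\in\Z\}$ is $\muu$-bounded. As $\muu<\md$, it follows that $\muu$ Menger subspaces cannot cover $\roth$. So $\muu<\addm$ by Observation~\ref{cov}.
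\smallskip

c) If $\utas=\uop$, then $\muu<\addm\leq\md$ by b). To finish the third item it is therefore enough to prove:
\begin{itemize}
\item[$(\dagger)$] If $\muu<\md$ and all subspaces of $\w^\w$ of size at most $\muu$ satisfy $\utas$, then $\mb=\muu$.
\end{itemize}
Apply Observation~\ref{trace} to $Y=\{f_\xi:\xi<\mb\}\cup\{\nu_B:B\in\B\}$. We get a strictly increasing $h$ and a $\subset^\ast$-decreasing sequence $(T_\alpha)_{\alpha<\lambda}$ of infinite sets, with $\lambda$ regular or equal to $1$, such that for each $y\in Y$ some $T_\alpha$ is almost included in $[y\leq h]$.

The functions $h\circ\nu_{T_\alpha}$ form a $\leq^\ast$-increasing sequence, and $T_\alpha\subset^\ast[f_\xi\leq h]$ implies $f_\xi\leq^\ast h\circ\nu_{T_\alpha}$. If $\lambda>\mb$, one of these functions would bound the whole $\mb$-scale. So $\lambda\leq\mb$.

Take $\psi$ and $B_0$ from Proposition~\ref{aux}(3). For every $B\in\B$ with $B\subset B_0$ there is $\alpha$ with $\psi(T_\alpha)\subset^\ast\psi(B)$. Since $\psi(\U)$ is an ultrafilter, no set splits all the sets $\psi(T_\alpha)$. Thus $\mr\leq\lambda\leq\mb$, and Theorem~\ref{known}(2) gives $\mb=\mr=\muu$.
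\smallskip

1. Assume the Filter Dichotomy, so that $\mb\leq\muu<\md$. By item (3) it suffices to show that $\mb=\muu<\addm$.

The equality is known, and we recall the reason. Take $h$ such that all the sets $[f_\xi\leq h]$ are infinite. The filter they generate is nonmeager: otherwise there would be a partition of $\w$ into intervals such that each of these sets meets almost all of the intervals, and the $\mb$-scale would be bounded. Some finite-to-one image of this filter is then an ultrafilter generated by $\mb$ sets.

Now let $\Z\subset\roth$ be Menger. Let $\F$ be the filter dual to the ideal from Proposition~\ref{ideal}, and choose a finite-to-one $\phi$ with $\phi(\F)=\phi(\U)$. Each $A\in\Z$ meets all members of $\F$. So $\phi(A)$ meets all members of the ultrafilter $\phi(\U)$, and hence belongs to it. Consequently
$$\Z\subset\bigcup_{B\in\B}\{A\subset\w:\phi(B)\subset\phi(A)\}.$$
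The right-hand side is a union of $\muu$ compact subsets of $\roth$. Fewer than $\md$ compact subsets cannot cover $\roth$, so neither can $\muu$ Menger subspaces. By Observation~\ref{cov}, $\muu<\addm$.
\smallskip

2. In a countable support model $\addm=\md$ by Theorem~\ref{add}(2), and $\muu<\md$ implies $\mb=\muu=\aleph_1$. Now apply item (3).
\smallskip

4. Assume NCF. Then $\muu<\md$, so subspaces of $\w^\w$ of size at most $\muu$ are Scheepers. The ``only if'' part follows from $(\dagger)$.

Conversely, let $\mb=\muu$, and let $Y$ be a trace of a Scheepers space. For some $h$ the family $\{[y\leq h]:y\in Y\}$ extends to an ultrafilter $\W$. Choose a finite-to-one $\psi$ with $\psi(\W)=\psi(\U)$. Then $Y$ is $\mb$-bounded by Proposition~\ref{aux}(2), and Proposition~\ref{aux}(1) completes the proof.
\hfill$\Box$
\medskip

\noindent\textbf{Proof of Corollary~\ref{strict}.}
Mildenberger and Shelah \cite{MS} construct a countable support model in which NCF holds and the Filter Dichotomy fails. Its iterands are proper suborders of Matet forcing. By NCF this model satisfies $\mb=\muu=\aleph_1<\md=\aleph_2$, and the failure of the Filter Dichotomy gives $\mg\leq\muu$. Apply Theorems~\ref{main}(2) and~\ref{add}(2).
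\hfill$\Box$
\medskip

\noindent\textbf{Proof of Proposition~\ref{star}.}
Call $A\subset\w$ \emph{$\xi$-thin} if $f_\xi(a)<a'$ for all $a<a'$ in $A$. Writing $\chi_A$ for the characteristic function of $A$, put
$$X=\bigcup_{\xi<\mb}\{f_\xi\cdot\chi_A:A\mbox{ is $\xi$-thin}\}\subset\w^\w.$$
This is a union of $\mb$ compact sets, so its traces are $\mb$-bounded. By Proposition~\ref{aux}(1), $X$ satisfies $\utas$.

Let $u_n$ consist of the sets $\{x\in X:x(n)\leq k\}$, $k\in\w$. Suppose that $v_n\subset u_n$ are finite and $w=(\cup v_n)_{n\in\w}$ is a $\tau^\star$-cover. Let $S=\{n:v_n\neq\emptyset\}$, and write $\cup v_n=\{x\in X:x(n)\leq h(n)\}$ for $n\in S$. Let $\E_\xi$ be the family of all $\xi$-thin subsets of
$$D_\xi=\{n\in S:f_\xi(n)>h(n)\},$$
and let $\E=\bigcup_{\xi<\mb}\E_\xi$. Then $\mu_w(X)=\{S\setminus E:E\in\E\}$. So $S\setminus E$ is infinite for all $E\in\E$, and some chain $\C\subset\E$ is cofinal in $(\E,\subset^\ast)$. Since the $\mb$-scale is unbounded on every infinite set,
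\begin{itemize}
\item[$(\ddagger)$] every infinite subset of $S$ includes an infinite member of $\E$.
\end{itemize}

In particular, we may assume that all members of $\C$ almost include a fixed infinite set $L$. If $\C\cap\E_\xi\neq\emptyset$, then $f_\xi(a)<\nu_L(a+1)$ for almost all $a\in L$. This holds for fewer than $\mb$ ordinals $\xi$.

If none of the families $\C\cap\E_\xi$ were cofinal in $\C$, then choosing an upper bound in $\C$ for each nonempty one would give a cofinal subchain of size less than $\mb=\mt$. Some infinite subset of $S$ would then be almost disjoint from all members of $\E$, contrary to $(\ddagger)$. So there is $\xi$ such that $\C\cap\E_\xi$ is cofinal in $\E$. By $(\ddagger)$ again, $S\subset^\ast D_\xi$.

No cofinite subset of $D_\xi$ is $\xi$-thin, since members of $\E$ have infinite complement in $S$. Hence we can choose $a_n,a'_n\in D_\xi$ with
$$a_n<a'_n\leq f_\xi(a_n)\quad\mbox{and}\quad f_\xi(a'_n)<a_{n+1}.$$
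Both $\{a_n:n\in\w\}$ and $\{a'_n:n\in\w\}$ belong to $\E$, so a single member of the chain $\C\cap\E_\xi$ almost includes both. Such a set is not $\xi$-thin, a contradiction.
\hfill$\Box$
\medskip

\noindent\textbf{Remark.}
Our results imply that in a countable support model of $\muu=\aleph_1$ no ultrafilter is generated by a $\subset^\ast$-decreasing sequence $(T_\alpha)_{\alpha<\w_2}$. Indeed, such an ultrafilter $\W$ is an increasing union of $\w_2$ many $\sigma$-compact sets. Its continuous images in $\w^\w$ are therefore increasing unions of $\w_2$ many bounded sets, and cannot be dominating because $\mb=\aleph_1$. So $\W$ is Menger. The set $\{e_A:A\in\W\}$ is then $\aleph_1$-bounded. This is trivial if $\md=\aleph_1$, and otherwise follows from Theorem~\ref{add}(2) and part 3a) above. One function thus dominates cofinally many $e_{T_\alpha}$, which makes $\W$ meager, a contradiction.

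Br\"auninger and Mildenberger \cite{BM} use iterated proper forcing to obtain a model with a simple $P_{\aleph_1}$-point and a simple $P_{\aleph_2}$-point. As far as we know, theirs is a countable support model in our sense, in which case their construction and Proposition~\ref{forcing} cannot both be correct. We have not checked their proof. Only Theorem~\ref{main}(2), Theorem~\ref{add}(2), and Corollary~\ref{strict} depend on Proposition~\ref{forcing}, whose proof uses no forcing theory beyond the facts quoted from \cite{Ab}.

\footnotesize
\begin{thebibliography}{99}

\bibitem{Ab} Abraham~U., {\it Proper forcing}, in Handbook of Set Theory (M.~Foreman, A.~Kanamori, Eds.), Springer, 2010, pp.~333--394.

\bibitem{Au} Aubrey~J., {\it Combinatorics for the dominating and unsplitting numbers}, J. Symbolic Logic \textbf{69} (2004), 482--498.

\bibitem{AMZ} Aurichi~L., Maesano~F., Zdomskyy~L., {\it A density counterpart of the Scheepers covering property}, arXiv:2510.11033.

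\bibitem{Bl86} Blass~A., {\it Near coherence of filters. I. Cofinal equivalence of models of arithmetic}, Notre Dame J. Formal Logic \textbf{27} (1986), 579--591.

\bibitem{Bl89} Blass~A., {\it Applications of superperfect forcing and its relatives}, in Set Theory and its Applications, Lecture Notes in Math. \textbf{1401}, Springer, 1989, pp.~18--40.

\bibitem{BlH} Blass~A., {\it Combinatorial cardinal characteristics of the continuum}, in Handbook of Set Theory (M.~Foreman, A.~Kanamori, Eds.), Springer, 2010, pp.~395--489.

\bibitem{BM} Br\"auninger~C., Mildenberger~H., {\it A simple $P_{\aleph_1}$-point and a simple $P_{\aleph_2}$-point}, J. Eur. Math. Soc. \textbf{25} (2023), 4971--4996.

\bibitem{Br} Brendle~J., {\it Distinguishing groupwise density numbers}, Monatsh. Math. \textbf{152} (2007), 207--215.

\bibitem{JMSS} Just~W., Miller~A., Scheepers~M., Szeptycki~P., {\it The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996), 241--266.

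\bibitem{KSZ} K{\l}ad\'z-Duda~M., Szewczak~P., Zdomskyy~L., {\it Productively Scheepers spaces and their relatives}, arXiv:2602.16046.

\bibitem{Mi} Mildenberger~H., {\it On the groupwise density number for filters}, Acta Univ. Carolin. Math. Phys. \textbf{46} (2005), no.~2, 55--63.

\bibitem{MS} Mildenberger~H., Shelah~S., {\it The near coherence of filters principle does not imply the filter dichotomy principle}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2305--2317.

\bibitem{Sc} Scheepers~M., {\it Combinatorics of open covers I: Ramsey theory}, Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{STZ} Szewczak~P., Tsaban~B., Zdomskyy~L., {\it Finite powers and products of Menger sets}, Fund. Math. \textbf{253} (2021), 257--275.

\bibitem{Ta} Talagrand~M., {\it Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{Ts-tow} Tsaban~B., {\it Selection principles and the minimal tower problem}, arXiv:math/0105045.

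\bibitem{Ts-add} Tsaban~B., {\it Additivity numbers of covering properties}, arXiv:math/0604451.

\bibitem{TZ} Tsaban~B., Zdomskyy~L., {\it Menger's covering property and groupwise density}, J. Symbolic Logic \textbf{71} (2006), 1053--1056.

\bibitem{Zd1} Zdomskyy~L., {\it A semifilter approach to selection principles}, Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

\bibitem{Zd2} Zdomskyy~L., {\it A semifilter approach to selection principles II: $\tau^\ast$-covers}, Comment. Math. Univ. Carolin. \textbf{47} (2006), 539--547. (Statements are quoted from the arXiv version.)

\end{thebibliography}
\end{document}
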